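\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Hyp}{\mathbb H}
\newcommand{\Sph}{{\mathbb S}^{n-1}}
\newcommand{\rh}{\mathring h}
\newcommand{\bm}{\mathbf m}
\newcommand{\U}{\mathbb U}
\newcommand{\II}{\mathrm{II}}
\newcommand{\vol}{\,d\mathrm{vol}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{A short proof of the hyperbolic positive energy theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Chru\'sciel and Delay which
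derives positivity of the energy-momentum of asymptotically hyperbolic
manifolds from a rigidity property of asymptotically Euclidean initial data.
The argument is the same in all dimensions $n\ge3$, includes the case of
vanishing energy-momentum, and uses only linear scalar elliptic equations and
an explicit collar.
\end{abstract}

\tableofcontents

\section{Introduction}

An asymptotically hyperbolic (AH) Riemannian manifold with spherical conformal
infinity carries an energy-momentum vector $\bm=(m_0,\vec m)$
\cite{CH,Wang}. If the manifold is spin, and its scalar curvature is at least
that of hyperbolic space $\Hyp^n$, then $\bm$ is timelike future-directed or
zero. Chru\'sciel and Delay \cite{CD} treated general manifolds by a reduction
to the following statement, and our purpose is to simplify this reduction.

\begin{conjecture}\label{conj}
Suppose that an $n$-dimensional initial data set $(M,g,K)$, $n\ge3$, obeys the
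dominant energy condition, and that outside a compact set $g$ is flat and
$K=0$. Then $(M,g,K)$ is induced on a spacelike hypersurface of Minkowski
space-time.
\end{conjecture}

We keep the name given to it in \cite{CD}, although this is a theorem for
$n\le7$ \cite{SY,Eichmair}. All dimensions are addressed in the preprints
\cite{Lohkamp2} and \cite{HKLZ}, the latter building on \cite{BW1} (compare
\cite{BW2,Tsang}).

As in \cite{CD}, a non-compact manifold is understood to be smooth, connected,
without boundary, and the union of a compact set and one end diffeomorphic to
$[0,\infty)\times\Sph$. Metrics are smooth. We prove the main result of
\cite{CD}:

\begin{theorem}\label{main}
Let $n\ge3$ be a dimension in which Conjecture~\ref{conj} holds, and let
$(M,g)$ be an $n$-dimensional AH manifold with spherical conformal infinity
whose energy-momentum $\bm$ is well defined. If
\[
 R(g)\ge-n(n-1)\,,
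\]
then $m_0\ge|\vec m|$; that is, $\bm$ is causal future-directed or zero. If
$\bm=0$, then $(M,g)$ is isometric to $\Hyp^n$.
\end{theorem}

\begin{remark}
The asymptotic conditions are spelled out in \eqref{AH} below, and involve only
one derivative of the metric apart from the integrability of the scalar
curvature. Under the stronger conditions of Huang, Jang and Martin, their
theorem \cite{HJM} shows in addition that $\bm$ cannot be a non-zero null
vector.\qed
\end{remark}

The proof in \cite{CD} rests on the localised gluing theorem of
\cite{CDexotic}, the density theorems of \cite{CDAH,DS}, the deformation of the
mass aspect of \cite{CGNP} and the deformation to an exactly hyperbolic end of
\cite{ACG}. It appeals to the spinorial theorem when $n=3$, needs a sharper
estimate when $n=4$, and refers to \cite{HJM} for the borderline cases. Tsang
\cite{Tsang} follows the same route and allows arbitrary further ends. A second
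route, which covers general hyperboloidal initial data, combines \cite{DS} with
the existence and regularity theory of the Jang equation
\cite{Sakovich,Lundberg,HKLZ}. Under additional assumptions, \cite{HKLZ} also
contains a shorter argument by gluing methods.

None of these results is used here. Apart from Conjecture~\ref{conj}, the
analytic input consists of the Lax--Milgram lemma, interior elliptic estimates,
and the solvability of two linear equations on the round sphere. The conjecture
enters only through the following inequality for compact manifolds, in which
$\rh$ is the unit round metric and $H$ is the outward mean curvature.

\begin{theorem}\label{collar}
Let $n\ge3$ be a dimension in which Conjecture~\ref{conj} holds. For every
$\Lambda>0$ there is $\tau>0$ with the following property. Let
$0<\varepsilon\le\tau$, $\kappa\ge0$, and let $(\Omega,g)$ be a compact
connected $n$-manifold with $R(g)\ge-n(n-1)\kappa^2$ and with boundary
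$(\Sph,\rh+T)$, where
\[
 \|T\|_{C^2(\rh)}\le\Lambda\varepsilon\,,\qquad
 |\tr_{\rh}T|\le\tau\varepsilon\,.
\]
Then $\min_{\partial\Omega}H\le(n-1)\sqrt{\kappa^2+1+\varepsilon}$.
\end{theorem}

If $m_0<|\vec m|$, we cut off the metric, place two copies of $M$ symmetrically
in $\Hyp^n$, and restore the curvature inequality by a conformal factor. The
resulting mass aspect is even and has negative mean. A small displacement of a
large coordinate sphere then violates Theorem~\ref{collar}. The main saving
comes from the order of operations in the proof of that theorem: we first pass
from a hyperboloidal slice to a time-symmetric one, and only then make the
boundary metric round. The cost of rounding is then independent of $\kappa$,
and no dimension is exceptional.

We close by recording what is borrowed. Bending a hyperboloid to a flat slice,
and cancelling the momentum with a second copy of $M$, are ideas of \cite{CD}.
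Turning negative mass into an exactly standard end goes back to Lohkamp
\cite{Lohkamp1}; compare \cite{ACG}. A cut-off followed by a conformal
correction is a device of Schoen and Yau, used for AH metrics in
\cite{CDAH,DGS}. Our displacement of the sphere is the linearised construction
of constant mean curvature spheres (cf.\ \cite{NT}), and takes the place of
\cite{CGNP}. The collar is in the spirit of \cite{MS,CCMM,MW}, and the
comparison of $\sqrt{H^2-(n-1)^2\kappa^2}$ with a Euclidean mean curvature is
familiar from \cite{LY}. In dimension three, hyperboloidal ends with
future-timelike energy-momentum are replaced by asymptotically flat ones in
\cite{OAI}, with a view to the Penrose inequality. Finally, our treatment of
$\bm=0$ follows the principle of \cite{HJM} that minimisers of the mass are
static.

\section{Definitions and conventions}

\subsection{Asymptotically hyperbolic manifolds}

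We realise $\Hyp^n$ as $\R^n$, with polar coordinates $x=r\theta$ and metric
\[
 b=\frac{dr^2}{1+r^2}+r^2\rh\,.
\]
Its covariant derivative is denoted by $D$, and its distance function satisfies
\begin{equation}\label{dist}
 \cosh d(x,y)=\sqrt{1+|x|^2}\sqrt{1+|y|^2}-x\cdot y\,.
\end{equation}
The end of $M$ is identified with $\{r\ge r_0\}$, where $r_0\ge1$. Set
\[
 \rho(g):=R(g)+n(n-1)\,,\qquad e:=g-b\,,\qquad E:=|e|_b+|De|_b\,.
\]
We say that $(M,g)$ is \emph{AH with well-defined energy-momentum} if
\begin{equation}\label{AH}
 E\to0\ \text{ as }r\to\infty\,,\qquad
 \int_{r\ge r_0}r\,\big(E^2+|\rho(g)|\big)\vol_b<\infty\,.
\end{equation}
The integral condition is that of \cite[Proposition~2.2]{CH}. The rate
$E=o(r^{-n/2})$, imposed there to prove independence of the chart, will not be
needed. In particular \eqref{AH} holds if $E=O(r^{-\sigma})$ with $\sigma>n/2$
and $r\rho(g)$ is integrable.

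\subsection{Energy-momentum}

The linearisation of the scalar curvature at a metric $g$ is
\[
 L_gk=\Div\Div k-\Delta\tr k-\langle\Ric,k\rangle\,.
\]
The function $R(b+e)$ is affine in $D^2e$, with coefficients depending on $e$,
and the remaining derivative terms are quadratic in $De$. Moving one derivative
in the terms of type $e\,D^2e$ gives, for small $E$,
\begin{equation}\label{expand}
 \rho(b+e)=L_be+\Div_bX(e)+Q(e)\,,\qquad |X(e)|+|Q(e)|\le CE^2\,,
\end{equation}
where $X$ and $Q$ are smooth functions of $(e,De)$.

The \emph{static KIDs} of $\Hyp^n$ are the solutions of $D^2V=Vb$. They are
spanned by $V_0=\sqrt{1+r^2}$ and $V_i=x^i$, and satisfy $|V|+|DV|=O(r)$. With
all operations taken with respect to $b$, the one-form
\[
 \U(V,e):=V(\Div e-d\tr e)+(\tr e)\,dV-e(DV,\cdot)
\]
has divergence $VL_be$. Hence
\begin{equation}\label{flux}
 \Div_b\big(\U(V,e)+VX(e)\big)=V\rho(b+e)+O(rE^2)\,.
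\end{equation}
By \eqref{AH}, the outward flux of $\U(V,e)+VX(e)$ through the coordinate
spheres has a finite limit $m(V)$. Terms of size $O(rE^2)$ play no role in it:
\begin{equation}\label{mass}
 m(V)=\lim_{j\to\infty}\int_{r=r_j}\U(V,e)(\nu)
 \qquad\text{whenever }r_j\to\infty\text{ and }\int_{r=r_j}rE^2\to0\,,
\end{equation}
and such sequences exist by \eqref{AH}. The energy-momentum of \cite{CH} is
$m_\mu:=m(V_\mu)$. When second derivatives also decay, it agrees up to a
positive factor with the Ricci-tensor integral used in \cite{CD}; see
\cite{Herzlich}. Note that for $\rho(g)\ge0$, the integrability of $r\rho(g)$
only expresses the finiteness of $m_0$.

\subsection{Curvature formulae}

The dominant energy condition for $(g,K)$ reads $\rho(g,K)\ge|J|$, where
\[
 \rho(g,K)=R(g)+(\tr K)^2-|K|^2\,,\qquad J=2(\Div K-d\tr K)\,.
\]
For $K=\kappa g$ with $\kappa$ constant, $J=0$ and
$\rho(g,K)=R(g)+n(n-1)\kappa^2$. For hypersurfaces of Minkowski space-time,
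$\rho(g,K)=0$ by the Gauss equation.

Throughout, $a:=4(n-1)/(n-2)$ and $p:=(n+2)/(n-2)$. For $u=1+v>0$ the conformal
transformation law of the scalar curvature can be written as
\begin{equation}\label{conf}
 u^p\,\rho\big(u^{\frac4{n-2}}g\big)
 =a(-\Delta_g+n)v+\rho(g)u+n(n-1)\big(u^p-1-pv\big)\,.
\end{equation}
The last term is non-negative by convexity. This is why linear equations will
suffice.

Finally, for a family of metrics $h_s$ with $\II=\frac12\partial_sh_s$ and
$H=\tr_{h_s}\II$,
\begin{equation}\label{foliate}
 R(ds^2+h_s)=R(h_s)-2\partial_sH-H^2-|\II|^2\,.
\end{equation}

\section{Gluing two copies}\label{s:double}

We shall say that a metric has an \emph{even conformally hyperbolic end} if,
outside a compact set, it equals $e^{2\varphi}b$, where $r^n\varphi$ is a smooth
function of $(1/r,\theta)$ up to $1/r=0$ whose boundary value $\mu$ satisfies
$\mu(-\theta)=\mu(\theta)$. We call $\mu$ the \emph{mass aspect}. In this
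section we show that a counterexample to the inequality $m_0\ge|\vec m|$ can be
traded for one with such an end.

Let $(M,g)$ satisfy \eqref{AH}. Fix a smooth function $\chi:\R\to[0,1]$, equal
to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. For large $\lambda$ let
$\chi_\lambda:=\chi(r/\lambda)$, extended by $1$ to the rest of $M$. Its
$b$-derivatives are bounded uniformly in $\lambda$. Let $g_\lambda$ be the
metric equal to $b+\chi_\lambda e$ on the end and to $g$ elsewhere, and put
\[
 f_\lambda:=\rho(g_\lambda)-\chi_\lambda\,\rho(g)\,.
\]
This smooth function is supported in $A_\lambda:=\{\lambda\le r\le2\lambda\}$.
In this section constants $C$ do not depend on $\lambda$.

\begin{lemma}\label{cut}
For every smooth function $\phi$ and every static KID $V$,
\begin{gather}
 \Big|\int f_\lambda\phi\vol_{g_\lambda}\Big|
 \le C\int_{A_\lambda}E\,\big(|\phi|+|D\phi|\big)\vol_b\,,\label{cut1}\\
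 \lim_{\lambda\to\infty}\int f_\lambda V\vol_{g_\lambda}=-m(V)\,.\label{cut2}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{expand} we have $f_\lambda=\Div_bX_\lambda+Q_\lambda$, where
\begin{align*}
 X_\lambda&=X(\chi_\lambda e)-\chi_\lambda X(e)\,,\\
 Q_\lambda&=[L_b,\chi_\lambda]e+d\chi_\lambda(X(e))
 +Q(\chi_\lambda e)-\chi_\lambda Q(e)\,.
\end{align*}
Both are supported in $A_\lambda$ and bounded by $CE$, since the commutator is
of first order. An integration by parts gives \eqref{cut1} with
$d\mathrm{vol}_b$ on the left. Now
$d\mathrm{vol}_{g_\lambda}=(1+j)\vol_b$ with $|j|+|Dj|\le CE$, and replacing
$\phi$ by $(1+j)\phi$ gives \eqref{cut1}. Taking $\phi=jV$ shows that the choice
of measure changes the integral in \eqref{cut2} by
$O(\int_{A_\lambda}rE^2)=o(1)$. Finally, \eqref{flux} applied to
$\chi_\lambda e$ on $A_\lambda$ gives
$\int_{A_\lambda}V\rho(g_\lambda)\vol_b\to-m(V)$, while
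$\int_{A_\lambda}|V\rho(g)|\vol_b\to0$ by \eqref{AH}.
\end{proof}

\begin{theorem}\label{double}
Suppose that $(M,g)$ satisfies \eqref{AH}, $\rho(g)\ge0$ and $m_0<|\vec m|$.
Then there is an $n$-manifold $(N,\tilde g)$ with $\rho(\tilde g)\ge0$ and with
an even conformally hyperbolic end such that $\int_{\Sph}\mu<0$.
\end{theorem}

\begin{proof}
Choose a unit vector $\xi\in\R^n$ such that $V:=V_0+\xi\cdot x$ has $m(V)<0$.
Let $\iota$ be the geodesic reflection of $\Hyp^n$ in the point
$o:=-4\lambda\xi$. The ball $B:=\{r\le3\lambda\}$ is convex and does not contain
$o$, so it is disjoint from $\iota B$. Replace each of $B$ and $\iota B$ by a
copy of $(M\setminus\{r>3\lambda\},g_\lambda)$, the second copy being attached
by means of $\iota$. Since $g_\lambda=b$ for $r\ge2\lambda$, we obtain a smooth
complete manifold $(N,\hat g)$ on which $\iota$ acts as an isometry. Let $f$
equal $f_\lambda$ on each copy and zero elsewhere. Then $\rho(\hat g)\ge f$.
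Norms and operators on $N$ refer to $\hat g$.

\medskip\noindent\emph{The conformal factor.}
Let $P:=a(-\Delta+n)+f$. By \eqref{cut1},
\[
 \Big|\int f\phi^2\Big|\le C\Big(\sup_{A_\lambda}E\Big)\|\phi\|_{H^1}^2\,,\qquad
 \Big|\int f\phi\Big|\le C\|E\|_{L^2(A_\lambda)}\|\phi\|_{H^1}\,,
\]
and \eqref{AH} gives $\|E\|_{L^2(A_\lambda)}=o(\lambda^{-1/2})$. So for large
$\lambda$ the quadratic form of $P$ is at least $\|\phi\|_{H^1}^2$. By the
Lax--Milgram lemma there is a unique $v\in H^1(N)$ with $Pv=-f$, and
\begin{equation}\label{vsmall}
 \|v\|_{H^1}=o(\lambda^{-1/2})\,.
\end{equation}
The function $v$ is smooth, and $\iota$-invariant by uniqueness.

To find its behaviour at infinity, multiply $v$ by a cut-off function which is
supported in the hyperbolic part of the end of $N$ and equals $1$ outside a
compact set. The product is an $H^1$ function on $\Hyp^n$ whose image under
$-\Delta+n$ has compact support. It is therefore the convolution of that image
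with the Green function $G(\cosh d)$, where
\[
 G(y)=c_n\,y\int_y^\infty t^{-2}(t^2-1)^{-n/2}\,dt\,.
\]
Here $y^nG(y)$ is a convergent power series in $y^{-2}$ for $y>1$. Let
$(\hat r,\theta)$ be polar coordinates centred at $o$. It follows from
\eqref{dist} that $\hat r^nv$ is smooth in $(1/\hat r,\theta)$ up to
$1/\hat r=0$. Its boundary value $v_\infty$ is even, because $\iota$ is the map
$\theta\mapsto-\theta$.

The function $u:=1+v$ satisfies $Pu=an$ and tends to $1$ at infinity. Testing
this equation with the compactly supported function $u_-:=\max(-u,0)$ gives
$-\|u_-\|^2_{H^1}\ge an\int u_-$, so $u\ge0$. At a zero of $u$ we would have
$Pu=-a\Delta u\le0$, so $u>0$. Put $\tilde g:=u^{4/(n-2)}\hat g$. By
\eqref{conf},
\[
 u^p\rho(\tilde g)\ge(\rho(\hat g)-f)\,u\ge0\,.
\]
The end of $\tilde g$ is even and conformally hyperbolic, with
$\mu=\frac2{n-2}v_\infty$.

\medskip\noindent\emph{The sign of the mass.}
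The static KID $V_\lambda:=(4\lambda)^{-1}\cosh d(o,\cdot)$ is
$\iota$-invariant. By \eqref{dist}, in the coordinates of either copy of the end
of $M$ it reads
\[
 V_\lambda=\sqrt{1+(4\lambda)^{-2}}\;V_0+\xi\cdot x\,,
\]
and its coefficients converge to those of $V$. Let $\eta$ be a cut-off function,
independent of $\lambda$ on each copy of $M$, which vanishes outside
$\{r>r_0\}$ there and equals $1$ for $r\ge r_0+1$ and on the rest of $N$. We
apply Green's identity to $v$ and $\eta V_\lambda$. Since
$V_\lambda=(4\lambda)^{-1}\sqrt{1+\hat r^2}$ near infinity, the flux of
$v\,dV_\lambda-V_\lambda\,dv$ tends to $\frac{n+1}{4\lambda}\int v_\infty$, and
we find
\begin{equation}\label{green}
 \frac{a(n+1)}{4\lambda}\int_{\Sph}v_\infty
 =-\int fV_\lambda-\int fvV_\lambda-a\int v\,(-\Delta+n)(\eta V_\lambda)\,.
\end{equation}
Let $\lambda\to\infty$. The first term on the right tends to $2m(V)$ by
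\eqref{cut2}. By \eqref{cut1} and \eqref{vsmall}, the second is bounded by
$C\lambda\|E\|_{L^2(A_\lambda)}\|v\|_{H^1}=o(1)$. The function
$(-\Delta+n)(\eta V_\lambda)$ is supported in the two copies of
$\{r_0\le r\le2\lambda\}$. It is bounded by $C$ for $r\le r_0+1$ and by $CrE$
beyond, so its $L^2$ norm is $O(\lambda^{1/2})$ by \eqref{AH}. Thus the third
term is also $o(1)$, and $\int v_\infty<0$ for large $\lambda$.
\end{proof}

\section{Positivity and rigidity}

We shall need to smooth a corner. Results of this kind are well known
\cite{Miao,BMN}; with strict inequalities the proof takes a few lines.

\begin{lemma}\label{corner}
Let $(\Omega,g)$ and $(\tilde\Omega,\tilde g)$ be glued by an isometry of their
compact boundary $\Sigma$. Suppose that along $\Sigma$ both scalar curvatures
exceed a constant $c$, and that $H>\tilde H$ for the normal pointing from
$\Omega$ to $\tilde\Omega$. Then the metric can be changed in an arbitrarily
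thin neighbourhood of $\Sigma$ so that it becomes smooth and has $R>c$ there.
\end{lemma}

\begin{proof}
In Gauss coordinates, $g=ds^2+h_s$ for $s\le0$ and $\tilde g=ds^2+\tilde h_s$
for $s\ge0$. Extend both families smoothly across $s=0$ and write
$\tilde h_s=h_s+sZ_s$, so that $\tr_{h_0}Z_0=-2(H-\tilde H)$. Choose a smooth
function $\beta$ with $\beta(t)=0$ for $t\le-1$, $\beta(t)=t$ for $t\ge1$, and
$\beta''>0$ on $(-1,1)$. For $|s|\le\delta$ use the metric
\[
 \hat g=ds^2+h_s+\delta\beta(t)Z_s\,,\qquad t=s/\delta\,,
\]
which joins $g$ smoothly to $\tilde g$. In \eqref{foliate}, second
$s$-derivatives occur only through the term $-\tr_{h_s}\partial_s^2h_s$. Hence,
uniformly in $x\in\Sigma$ and $|t|\le1$,
\[
 R(\hat g)=\mathcal R\big(x,\beta'(t)\big)
 +\frac{\beta''(t)}{\delta}\big(2(H-\tilde H)+O(\delta)\big)+O(\delta)\,,
\]
where $\mathcal R$ is continuous and independent of $\delta$, with
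$\mathcal R(x,0)=R(g)(x)$ and $\mathcal R(x,1)=R(\tilde g)(x)$. For small
$\delta$ the middle term is non-negative. By compactness there is $t_0<1$ such
that the minimum of the first term over $t_0\le|t|\le1$ exceeds $c$. On
$|t|\le t_0$ the middle term tends uniformly to $+\infty$ as $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{collar}]
Suppose that the conclusion fails. After increasing $\kappa$ slightly we have
\begin{equation}\label{strict}
 R(g)>-n(n-1)\kappa^2\,,\qquad H>(n-1)\sqrt{\kappa^2+1+\varepsilon}\,.
\end{equation}
For $0<\delta\le\frac12$ choose smooth functions $\psi$, $\zeta$, $q$ of
$r\in[1,\infty)$ as follows, the last two depending only on $\delta$:
\begin{itemize}
\item $\psi=\kappa$ near $r=1$, and $\psi=0$ for $r\ge1+\delta$;
\item $0\le\zeta\le1$, with $\zeta=1$ for $r\le1+\delta$ and $\zeta=0$ for
 $r\ge1+2\delta$;
\item $q'\le0$, $q(1)=1$, $q'=-1/(3\delta)$ for $r\le1+2\delta$, and $q=0$ for
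 $r\ge1+4\delta$.
\end{itemize}
Set $h_r:=\rh+\zeta T$ and $W:=1+r^2\psi^2+\varepsilon r^{2-n}q$. On
$[1,\infty)\times\Sph$ consider the initial data
\[
 \tilde g=\frac{dr^2}W+r^2h_r\,,\qquad
 \tilde K=\psi\,\tilde g+r\psi'\,\frac{dr^2}W\,.
\]
For $r\ge1+4\delta$ the metric is Euclidean and $\tilde K=0$.

We claim that $J\equiv0$. This is clear for $r\ge1+\delta$. For $r\le1+\delta$
the unit field $\sqrt W\partial_r$ is geodesic and has divergence
$(n-1)\sqrt W/r$, so
\[
 \Div\tilde K=d\psi+d(r\psi')+(n-1)\,d\psi=d\tr\tilde K\,.
\]

Next, let $B:=\frac12h_r^{-1}\partial_rh_r$. The spheres $r=\mathrm{const}$ have
shape operator $\sqrt W(r^{-1}\mathrm{Id}+B)$, and \eqref{foliate} with
$\partial_s=\sqrt W\partial_r$ gives
\begin{gather*}
 R(\tilde g)=r^{-2}R(h_r)-(n-1)r^{1-n}(r^{n-2}W)'-\mathcal E\,,\\
 \mathcal E:=W'\tr B
 +W\Big(2\partial_r\tr B+\frac{2n}r\tr B+(\tr B)^2+\tr B^2\Big)\,.
\end{gather*}
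Since $(\tr\tilde K)^2-|\tilde K|^2=(n-1)r^{1-n}(r^n\psi^2)'$, the terms
containing $\psi$ cancel:
\begin{equation}\label{rho}
 \rho(\tilde g,\tilde K)=\frac{R(h_r)-(n-1)(n-2)}{r^2}
 -(n-1)\varepsilon r^{1-n}q'-\mathcal E\,.
\end{equation}
For $r\ge1+2\delta$ only the middle term is present, and it is non-negative.

Let $r\le1+2\delta$, and let $\tau$ be small. The first term of \eqref{rho} is
bounded by $C\varepsilon$, with $C=C(n,\Lambda)$. The error $\mathcal E$ is
supported where $\psi=0$, so that $W$ and $W'$ are bounded there independently
of $\kappa$. Moreover, with constants depending on $n$, $\Lambda$ and $\delta$,
\[
 B=O(\varepsilon)\,,\quad
 \tr B=\tfrac12\zeta'\tr_{\rh}T+O(\varepsilon^2)\,,\quad
 \partial_r\tr B=\tfrac12\zeta''\tr_{\rh}T+O(\varepsilon^2)\,.
\]
As $\varepsilon\le\tau$, this gives $|\mathcal E|\le C_\delta\tau\varepsilon$,
and therefore
\[
 \rho(\tilde g,\tilde K)\ge
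 \varepsilon\Big(\frac{(n-1)2^{1-n}}{3\delta}-C-C_\delta\tau\Big)\,.
\]
We choose first $\delta$ and then $\tau$, depending only on $n$ and $\Lambda$,
so that this is positive.

Near $r=1$ we have $\tilde K=\kappa\tilde g$, and hence
$R(\tilde g)>-n(n-1)\kappa^2$. The sphere $r=1$ has metric $\rh+T$ and mean
curvature $(n-1)\sqrt{\kappa^2+1+\varepsilon}$. By \eqref{strict} and
Lemma~\ref{corner}, we may join $g$ to $\tilde g$ by a smooth metric $\hat g$
with $R(\hat g)>-n(n-1)\kappa^2$ on $\Omega$ and near its boundary. Put
$K=\kappa\hat g$ there and $K=\tilde K$ elsewhere. The data $(\hat g,K)$ have
$J=0$ and $\rho(\hat g,K)\ge0$, and outside a compact set $\hat g$ is flat and
$K=0$. Conjecture~\ref{conj} implies $\rho(\hat g,K)\equiv0$, whereas
$\rho(\hat g,K)>0$ on $\Omega$.
\end{proof}

We can now rule out the manifolds produced in Section~\ref{s:double}.

\begin{theorem}\label{even}
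Let $n\ge3$ be a dimension in which Conjecture~\ref{conj} holds. If $(N,g)$ has
$\rho(g)\ge0$ and an even conformally hyperbolic end, then
$\int_{\Sph}\mu\ge0$.
\end{theorem}

\begin{proof}
Suppose that the mean value $\bar\mu$ of $\mu$ is negative. The kernel of
$\Delta_{\rh}+n-1$ consists of the restrictions of linear functions, which are
odd. We can therefore solve, on $\Sph$,
\begin{equation}\label{sphere}
 (\Delta_{\rh}+n-1)w=(n^2-1)(\bar\mu-\mu)\,,\qquad
 \Delta_{\rh}\phi=-(n-1)w\,;
\end{equation}
the second equation is solvable because the first implies $\int w=0$. For
$\lambda\to\infty$ put $t:=\lambda^{2-n}$, which tends to zero, and let
\[
 \Sigma:=\{r=\lambda e^{tw(\theta)}\}\,.
\]
The metric induced on $\Sigma$ by $b$ is $\lambda^2\gamma$, where
\[
 \gamma=e^{2tw}\Big(\rh+\frac{t^2\,dw\otimes dw}{1+\lambda^2e^{2tw}}\Big)
 =(1+2tw)\rh+O(t^2)
\]
in every $C^k(\rh)$ norm. Thus
\begin{align*}
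 R(\gamma)&=(n-1)(n-2)-2(n-2)t\,(\Delta_{\rh}+n-1)w+O(t^2)\\
 &=(n-1)(n-2)\big(1+2(n+1)t(\mu-\bar\mu)\big)+O(t^2)\,.
\end{align*}
The Gauss equation in $\Hyp^n$, together with $|\II|^2\ge H_b^2/(n-1)$, gives
\[
 \frac{H_b^2}{(n-1)^2}\ge1+\frac{\lambda^{-2}R(\gamma)}{(n-1)(n-2)}\,.
\]
In particular $H_b$ has no zeros. It is positive where $w$ is maximal, hence
everywhere, and
\[
 \frac{H_b}{n-1}\ge\sqrt{1+\lambda^{-2}}+(n+1)\lambda^{-n}(\mu-\bar\mu)
 +o(\lambda^{-n})\,.
\]
The outward $b$-unit normal $\nu$ of $\Sigma$ satisfies $\nu(r)/r\to1$. So on
$\Sigma$ we have $\varphi=\lambda^{-n}\mu+o(\lambda^{-n})$ and
$\nu(\varphi)=-n\lambda^{-n}\mu+o(\lambda^{-n})$. The mean curvature for
$g=e^{2\varphi}b$ then satisfies
\begin{equation}\label{H}
 \frac{H_g}{n-1}=e^{-\varphi}\Big(\frac{H_b}{n-1}+\nu(\varphi)\Big)
 \ge\sqrt{1+\lambda^{-2}}+(n+1)|\bar\mu|\lambda^{-n}+o(\lambda^{-n})\,.
\end{equation}

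Let $\Omega$ be the compact region bounded by $\Sigma$, equipped with the metric
$\lambda^{-2}g$, and put $\kappa:=\lambda$, $\varepsilon:=|\bar\mu|t$. The scalar
curvature of $\Omega$ is at least $-n(n-1)\kappa^2$. By \eqref{H}, its boundary
has mean curvature
\[
 \lambda H_g\ge(n-1)\sqrt{\kappa^2+1+2(n+1)\varepsilon+o(\varepsilon)}\,.
\]
The boundary metric is $e^{2\varphi}\gamma=(1+2tw)\rh+o(t)$ in every $C^k$ norm.
We pull it back by the time-$t$ flow of $\mathring\nabla\phi$, which is the
linear version of Moser's argument \cite{Moser}. It becomes $\rh+T$, with
\[
 T=2t\big(w\rh+\mathring\nabla^2\phi\big)+o(t)\quad\text{in }C^2\,.
\]
Hence $\|T\|_{C^2}\le\Lambda\varepsilon$ for some $\Lambda$ independent of
$\lambda$, and $\tr_{\rh}T=o(\varepsilon)$ by \eqref{sphere}. For large
$\lambda$ this contradicts Theorem~\ref{collar}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Theorems~\ref{double} and~\ref{even} show that $m_0\ge|\vec m|$ for every metric
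which satisfies \eqref{AH} and $\rho(g)\ge0$. Suppose now that $\bm=0$. We shall
apply the inequality to nearby metrics to obtain $n+1$ independent static
potentials. Operators refer to $g$ unless indicated otherwise.

\medskip\noindent\emph{Two linear problems.}
Choose a smooth function $\omega>0$ on $M$ with $|\nabla\log\omega|\le1$ and
$\omega=\sqrt r$ for large $r$. The operators
$\omega^{\pm1}(-\Delta+n)\omega^{\mp1}$ have the coercive quadratic form
\[
 y\mapsto\int|\nabla y|^2+\big(n-|\nabla\log\omega|^2\big)y^2
\]
on $H^1(M)$. By the Lax--Milgram lemma, if $\omega^{\pm1}F\in L^2$, then
$(-\Delta+n)y=F$ has a unique solution with $\omega^{\pm1}y\in H^1$.

Let $V$ be a static KID, and let $\eta$ be a cut-off function supported in the
end and equal to $1$ for large $r$. Then $(-\Delta+n)(\eta V)=O(rE)$ for large
$r$, so this function lies in $\omega L^2$ by \eqref{AH}. We obtain a smooth
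function
\[
 U_V=\eta V+w\,,\qquad \Delta U_V=nU_V\,,\qquad \omega^{-1}w\in H^1\,.
\]
The map $V\mapsto U_V$ is linear. It is injective, since
$\omega^{-1}\eta V\notin L^2$ for $V\ne0$.

Next, let $k$ be a smooth compactly supported symmetric two-tensor, and let
$\sigma\ge0$ be a smooth compactly supported function which is positive on
$\supp k$. Solve
\[
 a(-\Delta+n)v=F:=\sigma-L_gk\,,\qquad\omega v\in H^1\,.
\]
The metric is uniformly $C^1$-close to $b$ on distant unit balls, so interior
estimates \cite[Theorems~8.17 and~9.11]{GT} give $|v|+|Dv|\to0$ at infinity.

\medskip\noindent\emph{The variation.}
For small $t>0$ set
\[
 g_t:=(1+tv)^{\frac4{n-2}}(g+tk)\,.
\]
By \eqref{conf} and $\rho(g)\ge0$, the function $(1+tv)^p\rho(g_t)$ is at least
$t\sigma$ outside $\supp k$, and at least $t\sigma+O(t^2)$ on $\supp k$. Hence
$\rho(g_t)\ge0$ for small $t$. For large $r$ we also have
$\rho(g_t)=O(\rho(g)+v^2)$ and
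\[
 g_t-b=e+\tfrac{4t}{n-2}\,v\,b+e'\,,\qquad
 |e'|+|De'|=O\big(E^2+v^2+|Dv|^2\big)\,.
\]
Thus $g_t$ satisfies \eqref{AH}. Since $\U(V,vb)=(n-1)(v\,dV-V\,dv)$,
\[
 \U(V,g_t-b)-\U(V,e)=at\,\big(v\,dU_V-U_V\,dv\big)+O(I)\,,
\]
where
\[
 I:=r\big(E^2+v^2+|Dv|^2\big)+r^{-1}\big(w^2+|Dw|^2\big)
\]
is integrable over the end. Computing the flux of $v\,dU_V-U_V\,dv$ with $g$
instead of $b$ changes the integrand by a further $O(I)$. Choose radii
$r_j\to\infty$ with $\int_{r=r_j}I\to0$. Then \eqref{mass} and Green's identity
show that the energy-momentum of $g_t$ is given by
\[
 m_t(V)=m(V)+t\int_MFU_V=t\int_M(\sigma-L_gk)\,U_V\,.
\]
For $V=V_0+\xi\cdot x$ with $|\xi|=1$, this is non-negative by the inequality
already proved. Scaling $\sigma$ to zero and replacing $k$ by $-k$, we find
$\int U_VL_gk=0$ for all $k$. Such $V$ span the space of static KIDs. Therefore
every element $U$ of the $(n+1)$-dimensional space $\mathcal U:=\{U_V\}$ is
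annihilated by the adjoint of $L_g$:
\begin{equation}\label{static}
 \nabla^2U=UZ\,,\qquad\Delta U=nU\,,\qquad Z:=\Ric+ng\,.
\end{equation}

\medskip\noindent\emph{Conclusion.}
Along geodesics, \eqref{static} is a linear second-order ODE. So for each
$x\in M$ the map $U\mapsto(U(x),\nabla U(x))$ is injective on $\mathcal U$, and
by dimension it is onto $\R\times T_xM$. Taking $U(x)=1$ gives $\tr Z=n$. Taking
$U(x)=0$ and $\nabla U(x)=Y$, and differentiating \eqref{static}, gives
\[
 \mathrm{Riem}(X_1,X_2)Y=\langle X_1,Y\rangle ZX_2-\langle X_2,Y\rangle ZX_1\,.
\]
The left-hand side is orthogonal to $Y$, so $ZY$ is parallel to $Y$ for every
$Y$. Thus $Z$ is a multiple of $g$, and $\tr Z=n$ yields $Z=g$. The last formula
now says that $g$ has constant curvature $-1$. Being complete, $(M,g)$ is
covered by $\Hyp^n$. The lifts of the elements of $\mathcal U$ solve $D^2U=Ub$,
so by dimension they are all the static KIDs. These separate the points of
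$\Hyp^n$, and the covering is therefore trivial.
\end{proof}

\end{document}
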